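\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[a4paper,margin=2.5cm]{geometry}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hh}{\mathcal H_\alpha}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spanop}{span}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\tr}{tr}
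\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\Large\bfseries The Least Number of Zeros for the Failure of the\\
Beurling-Type Theorem in Weighted Bergman Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1.2cm}
\begin{center}
\begin{minipage}{14cm}\small
\noindent\textbf{Abstract}\quad
Let $N(\alpha)$ be the least codimension of a shift-invariant subspace of
$A^2_\alpha$ that fails the wandering subspace property. Lin, Xu and Yu
recently proved that $N(\alpha)$ is finite for every $\alpha>1$. We prove that
\[
N(\alpha)\sim\frac{12\sqrt3}{\pi}\,(\alpha-1)^{-3/2}\qquad(\alpha\downarrow1).
\]
Equivalently, the critical value of $\alpha$ for subspaces with at most $n$
prescribed zeros is $1+(432/\pi^2)^{1/3}n^{-2/3}(1+o(1))$. The constant comes
from the sharp Nash inequality on the line.

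\medskip
\noindent\textbf{Mathematics Subject Classification (2020).}\quad
Primary 47A15; Secondary 30H20, 46E22.

\medskip
\noindent\textbf{Keywords.}\quad
Weighted Bergman space, wandering subspace, extraneous zero, finite
codimension, Nash inequality.
\end{minipage}
\end{center}

\section{Introduction}\label{sec:intro}

Let $T$ be a bounded operator on a Hilbert space. A closed $T$-invariant
subspace $M$ has the \emph{wandering subspace property} if it is the smallest
closed invariant subspace containing $M\ominus TM$. When all invariant
subspaces have this property, one says that the Beurling-type theorem holds
for $T$. The model is Beurling's theorem \cite{B} for the Hardy shift.

In this paper $T$ is multiplication by $z$ on the weighted Bergman space
$A^2_\alpha$, $\alpha>-1$, of holomorphic functions on the unit disk $\D$ with
\[
\|f\|_\alpha^2=\frac{\alpha+1}{\pi}\int_\D|f(z)|^2(1-|z|^2)^\alpha\,dx\,dy<\infty .
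\]
For a finite set $A\subset\D$, we write $I_A$ for the subspace of functions
vanishing on $A$ and $K_A$ for its reproducing kernel. If $0\notin A$, then
$K_A(\cdot,0)$ spans $I_A\ominus zI_A$. A zero of this function outside $A$ is
called \emph{extraneous}, and it prevents $I_A$ from having the wandering
subspace property.

The Beurling-type theorem was proved by Aleman, Richter and Sundberg
\cite{ARS} for $\alpha=0$ and by Shimorin \cite{Sh03} for $-1<\alpha\le1$.
Weir \cite{Weir} showed that there are no extraneous zeros for $0<\alpha\le1$.
In the other direction, Hedenmalm and Zhu \cite{HZ} found that a single
prescribed zero can produce an extraneous one when $\alpha>4$. Hedenmalm and
Perdomo \cite{HP} reached $\alpha\approx1.04$ by numerical work, and proposed
placing zeros along two rays in a half-plane to reach every $\alpha>1$.

Lin, Xu and Yu \cite{LXY} settled the matter, and with it a conjecture of
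Shimorin \cite{Sh01}: for each $\alpha>1$ some finite set $A$ has an
extraneous zero. Xu and Yu \cite{XY} then extended the failure to all powers
of the shift. The set in \cite{LXY} is obtained from an infinite periodic set
by two limiting arguments, which give no bound on its size.

We ask how many zeros are needed. Let $N(\alpha)$ be the least codimension of
an invariant subspace of $A^2_\alpha$ without the wandering subspace property,
with $N(\alpha)=\infty$ if there is no such subspace of finite codimension. By
Lemma~\ref{lem:exceptional} below, this is also the least size of a set with
an extraneous zero. The results above say that $N(\alpha)<\infty$ exactly when
$\alpha>1$. We know of no earlier upper or lower bound for the growth of
$N(\alpha)$ as $\alpha\downarrow1$. Our main theorem determines this growth,
including the constant.

\begin{theorem}\label{thm:main}
We have
\[
\lim_{\alpha\downarrow1}\,(\alpha-1)^{3/2}N(\alpha)=\frac{12\sqrt3}{\pi}=6.61\ldots .
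\]
More precisely, let $n_-<12\sqrt3/\pi<n_+$. For all $\alpha>1$ sufficiently
close to $1$, the following hold.
\begin{enumerate}[(i)]
\item Every invariant subspace of $A^2_\alpha$ of codimension at most
$n_-(\alpha-1)^{-3/2}$ has the wandering subspace property.
\item There are a set $A\subset\D\setminus\{0\}$ of at most
$n_+(\alpha-1)^{-3/2}$ points and a point $c\in\D\setminus A$ such that
$K_A(c,0)=0$.
\end{enumerate}
\end{theorem}

Thus a Beurling-type theorem survives beyond $\alpha=1$ in each bounded
codimension, and we can locate its critical value asymptotically.

\begin{corollary}\label{cor:critical}
Let $\alpha_n=\inf\{\alpha>-1:N(\alpha)\le n\}$. Then
\[
\alpha_n=1+\Bigl(\frac{432}{\pi^2}\Bigr)^{1/3}n^{-2/3}\,(1+o(1))
\qquad(n\to\infty).
\]
\end{corollary}

The proof uses compactness, so it gives no explicit rate for the error terms.

Two ideas are taken from earlier work. One is to work in a strip, with zeros
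close to its two edges so that they imitate a measure on the boundary. This is
the method of \cite{LXY}, which develops the two-ray proposal of \cite{HP}.
The other is to combine the orthogonality of an extremal function with Green's
formula, as in \cite{Hed,DKSS,HZ}. For the lower bound we show that any
extremal function with an extraneous zero leads to a slowly varying profile on
the axis of the strip. A trace inequality, localized at the edges, converts
the $L^1$ norm of the profile into a number of zeros. What remains is exactly
the sharp Nash inequality \cite{CL}. For the upper bound we replace the
periodic set of \cite{LXY} by one whose density follows the Nash extremal
$1+\cos$.

Section~\ref{sec:prelim} contains the trace inequality and an energy identity
on the strip. Section~\ref{sec:limit} describes the limit $\alpha\downarrow1$.
Section~\ref{sec:lower} proves the lower bound. Section~\ref{sec:upper} gives
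the construction and finishes the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $s=\alpha+2$, so that $A^2_\alpha$ has the kernel
$(1-z\bar w)^{-s}$.

\subsection{Invariant subspaces of finite codimension}

For a finite multiset $A\subset\D$, put $p_A(z)=\prod_{a\in A}(z-a)$ and
$I_A=p_AA^2_\alpha$. Then
\[
K_A(z,w)=p_A(z)\overline{p_A(w)}\,R_A(z,w),
\]
where $R_A$ is the kernel of $A^2_\alpha$ for the equivalent norm
$\|p_Af\|_\alpha$. We call $A$ \emph{exceptional} if $R_A$ has a zero in
$\D\times\D$. This notion is M\"obius invariant, because the automorphisms of
$\D$ act on $A^2_\alpha$ by unitary weighted compositions.

\begin{lemma}\label{lem:exceptional}
$N(\alpha)$ is the least cardinality of an exceptional set of distinct points.
If it is finite, there are a set $A\subset\D\setminus\{0\}$ with
$|A|=N(\alpha)$ and a point $c\in\D\setminus A$ with $K_A(c,0)=0$.
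\end{lemma}

\begin{proof}
An invariant subspace $M$ of finite codimension has the form $I_A$
(cf.\ \cite{AB}). Indeed, $M\supset pA^2_\alpha$ for some polynomial $p\ne0$.
Factors $z-\zeta$ with $|\zeta|\ge1$ have dense range and can be dropped from
$p$, and then $M$ corresponds to an ideal of $\C[z]/(p)$.

The space $I_A\ominus zI_A$ is spanned by $p_AR_A(\cdot,0)$. This function is
a finite combination of kernels and their derivatives, so it is holomorphic
across $\T$. If $R_A(\cdot,0)$ has no zero in $\D$, it is therefore outer,
hence cyclic in $A^2_\alpha$. So $I_A$ fails the wandering subspace property
exactly when $R_A(\cdot,0)$ has a zero in $\D$.

The kernel $R_A$ depends continuously on $A$, and $R_A(z,z)>0$. By Hurwitz's
theorem, the points of an exceptional multiset can be made distinct. The zeros
of $R_A$, a holomorphic function of $(z,\bar w)$, are not isolated, while each
slice $z=a$ or $w=a$ contains only a discrete set of them. Hence there is a
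zero with $z,w\notin A$. Now move $w$ to $0$ by an automorphism.
\end{proof}

The next lemma says that an extremal function with $n$ prescribed zeros has
mean degree at most $n$. The proof is a trace computation in the spirit of
Berger and Shaw \cite{BS}. We write $\varrho_0(z)=(1-|z|^2)/2$.

\begin{lemma}\label{lem:trace}
Let $A\subset\D\setminus\{0\}$ have $n$ points, and let $f=\sum f_jz^j$ be a
unit vector in $I_A\ominus zI_A$. Then
$\sum_j j|f_j|^2\|z^j\|_\alpha^2\le n$. Consequently,
\begin{equation}\label{eq:bernstein}
\int_\D|f''|^2\varrho_0^{\,s+1}\,dx\,dy\le
\frac{(s-1)s(s+1)}8\,n\int_\D|f|^2\varrho_0^{\,s-2}\,dx\,dy .
\end{equation}
\end{lemma}

\begin{proof}
Let $X=z\frac{d}{dz}+s$. Since $\|z^j\|_\alpha^2=j!\,\Gamma(s)/\Gamma(j+s)$,
testing on monomials gives
\[
T^*T=1-(s-1)X^{-1},\qquad TXT^*=X-s .
\]
The $n$-dimensional space $\cN=I_A^\perp$ is $T^*$-invariant and lies in the
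domain of $X$. Let $P$ be the projection onto $\cN$, and put $R=T^*|_\cN$ and
$X_0=PX|_\cN$. Then $R^*X_0R=X_0-s$.

The vector $v=T^*f$ lies in $\cN$, because $f\perp zI_A$. For $\xi\in\cN$,
Bessel's inequality gives
\[
\|R^*\xi\|^2+|\langle\xi,v\rangle|^2\le\|T\xi\|^2
=\|\xi\|^2-(s-1)\langle X^{-1}\xi,\xi\rangle .
\]
Also $\langle X^{-1}\xi,\xi\rangle\ge\langle X_0^{-1}\xi,\xi\rangle$ by the
Cauchy--Schwarz inequality. Thus $RR^*+v\otimes v\le1-(s-1)X_0^{-1}$ on $\cN$.
Multiplying by $X_0$ and taking traces, we get
\[
\tr X_0-sn+\langle Xv,v\rangle\le\tr X_0-(s-1)n .
\]
Hence $\langle(X-s)f,f\rangle=\langle Xv,v\rangle\le n$, which is the first
assertion. Inequality \eqref{eq:bernstein} follows from
\[
\frac1\pi\int_\D|f''|^2(1-|z|^2)^{s+1}\,dx\,dy
=s(s+1)\sum_j\frac{j(j-1)}{j+s}\,|f_j|^2\|z^j\|_\alpha^2 .\qedhere
\]
\end{proof}

\subsection{The strip and an energy identity}

Let $S=\{u=x+it:|t|<\pi/2\}$ and $d\omega=\cos^\alpha t\,dx\,dt$, and let $\Hh$
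be the space of holomorphic functions in $L^2(\omega)$. As in
\cite[Section~2]{LXY}, the map $z=\tanh(u/2)$ and a zero-free factor identify
$\Hh$ unitarily with $A^2_\alpha$. The kernel of $\Hh$ is
\[
k(u,v)=\frac{s-1}{4\pi}\sech^s\frac{u-\bar v}2 .
\]
We keep the notation $K_A$ and the word ``exceptional'' for sets $A\subset S$.
For $a\in S$, put
\[
\beta_a(u)=e^{s(u-\bar a)/2}k(u,a)=c_s(1+e^{\bar a-u})^{-s},
\qquad c_s=\frac{2^s(s-1)}{4\pi}.
\]
This function is holomorphic and bounded in a wider strip. It tends
exponentially to $0$ as $x\to-\infty$ and to $c_s$ as $x\to+\infty$. For
$V\in\cT:=\Hh\cap L^1(\omega)$ and bounded $G$, define
\[
[V,G]=\int_SV\,\overline G\,e^{ist}\,d\omega .
\]
Then
\begin{equation}\label{eq:repro}
[V,\beta_a]=V(a),\qquad [V,1]=0 .
\end{equation}
For the first identity, apply the reproducing formula to $e^{su/2-\eta u^2}V$
and let $\eta\downarrow0$. For the second, let $a\to-\infty$ along $\R$.

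We call $(A,G,\gamma)$ an \emph{admissible triple} if $A\subset S$ is finite,
$\gamma\in\R$, and
\[
G=c+\gamma\beta_0+\sum_{a\in A}c_a\beta_a\not\equiv0,\qquad
G|_A=0,\qquad G(+\infty)=0,
\]
for some $c,c_a\in\C$. If $\gamma\ne0$, we also require $|a|\ge1$ for all
$a\in A$. By \eqref{eq:repro},
\begin{equation}\label{eq:orth}
[V,G]=\gamma V(0)\qquad\text{whenever }V\in\cT\text{ and }V|_A=0 .
\end{equation}

Define an even function $H$ by
\[
H(t)=\frac1{s-1}\int_{|t|}^{\pi/2}\cos^{s-1}r\,\sin((s-1)r)\,dr .
\]
Then $H''=-\cos(st)\cos^\alpha t$, and $H=H'=0$ at $\pm\pi/2$. In particular
$\int_{-\pi/2}^{\pi/2}e^{ist}\cos^\alpha t\,dt=0$. Clearly $H\ge0$ if $s\le3$.
If $s=3+\eps$ with $\eps>0$ small, substitute $r=\pi/2-y$ and use
\[
\sin((s-1)r)=\sin\bigl((2+\eps)y-\tfrac{\pi\eps}2\bigr)
=\sin2y-\tfrac{\pi\eps}2\cos y+O(\eps y+\eps^2).
\]
This gives, uniformly in $t$,
\begin{equation}\label{eq:H}
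4H(t)=(1+O(\eps))\cos^{s+1}t-\Bigl(\frac\pi3+O(\eps)\Bigr)\eps\cos^st .
\end{equation}
An integration by parts also gives
\[
\kappa_s:=\int_{-\pi/2}^{\pi/2}t\sin(st)\cos^\alpha t\,dt
=\frac1{s-1}\int_{-\pi/2}^{\pi/2}\re\Bigl(\frac{1+e^{2it}}2\Bigr)^{s-1}dt
=\frac{\pi}{2^{s-1}(s-1)} .
\]

Let $\cP$ be the class of entire functions with Fourier transform in
$C_c^\infty(\R)$. A \emph{step} is an entire function $\varphi$, real on $\R$,
with $\varphi'\in\cP$, $\varphi(-\infty)=0$ and $\varphi(+\infty)=1$. For a
step, put
\[
J_\varphi(x,t)=\re\bigl((\varphi(x+it)-\varphi(x))e^{ist}\bigr)
+\varphi''(x)\frac{H(t)}{\cos^\alpha t}.
\]
This function decreases rapidly in $x$, and
\begin{equation}\label{eq:Jmean}
\int_\R J_\varphi(x,t)\,dx=\re(ite^{ist})=-t\sin(st).
\end{equation}

\begin{proposition}\label{prop:energy}
For every admissible triple and every step $\varphi$,
\begin{equation}\label{eq:flux}
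\int_SJ_\varphi|G|^2\,d\omega
=4\int_S\varphi(x)H|G'|^2\,dx\,dt+\gamma\varphi(0)\re G(0).
\end{equation}
Moreover,
\begin{equation}\label{eq:energy}
4\int_SH|G'|^2\,dx\,dt+\kappa_s|G(-\infty)|^2=-\gamma\re G(0).
\end{equation}
\end{proposition}

\begin{proof}
Take $V=\varphi G$ in \eqref{eq:orth} and pass to real parts. We have
\[
\re\bigl(\varphi(u)e^{ist}\bigr)\cos^\alpha t
=J_\varphi\cos^\alpha t-\Delta\bigl(\varphi(x)H(t)\bigr),
\]
where $\Delta=\partial_x^2+\partial_t^2$. Green's formula and
$\Delta|G|^2=4|G'|^2$ give \eqref{eq:flux}. Now replace $\varphi$ by
$\varphi(\cdot+b)$, let $b\to+\infty$, and use \eqref{eq:Jmean}.
\end{proof}

\subsection{Two sources of admissible triples}

For a finite set $A\subset S$ and $x'\in\R$, put
$G_{x'}(u)=e^{s(u-x')/2}K_A(u,x')$. This is the unique function in
$\beta_{x'}+\spanop\{\beta_a:a\in A\}$ that vanishes on $A$. As
$x'\to-\infty$, it converges pointwise to the unique function $G_{-\infty}$ in
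$c_s+\spanop\{\beta_a:a\in A\}$ that vanishes on $A$. Thus
\begin{equation}\label{eq:Ginfty}
G_{-\infty}(u)=c_s\lim_{x'\to-\infty}\frac{K_A(u,x')}{k(u,x')}.
\end{equation}

\begin{lemma}\label{lem:first}
Suppose that $A^2_\alpha$ has an exceptional set of $n$ distinct points. Then
for some $\alpha'\in(1,\alpha]$ there is an admissible triple $(A,G,0)$ with
$|A|=n$, such that $G$ has simple zeros on $A$ and no other zeros in $S$.
\end{lemma}

\begin{proof}
Fix the exceptional set in $\D$, let $B$ be its Blaschke product, and let $s$
vary in $[1,\alpha+2]$. The value $s=1$ corresponds to the Hardy space. Let
$K^{(s)}$ be the kernel of the corresponding zero-based subspace, and put
\[
L_s(z,w)=(1-z\bar w)^sK^{(s)}(z,w),\qquad
\ell_s(z,w)=\frac{L_s(z,w)}{B(z)\overline{B(w)}} .
\]
Here $1-L_s$ is $(1-z\bar w)^s$ times a function holomorphic in $(z,\bar w)$
near the closed bidisk. So $\ell_s(z,w)$ is jointly continuous for
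$z,w\in\overline\D$, and $\ell_s(w,w)=1$ for $w\in\T$. Also $\ell_1\equiv1$.

Suppose that $\ell_s$ has no zero on $\T^2$ for all $s\le s_1$. By continuity
of the winding number, applied first in $z$ and then in $\bar w$, these
functions have no zero on $\overline\D^2$. Since $\ell_{\alpha+2}$ does have a
zero, there is a least $s'\in(1,\alpha+2]$ such that $\ell_{s'}(z,w)=0$ for
some $z,w\in\T$. Necessarily $z\ne w$. By Hurwitz's theorem,
$\ell_{s'}(\cdot,w)$ has no zero in $\D$.

Map $\D$ conformally onto $S$, sending $w$ to $-\infty$ and $z$ to $+\infty$,
and let $A$ be the image of our set. A quotient of two kernels is conformally
invariant, so \eqref{eq:Ginfty} shows that $G=G_{-\infty}$ corresponds to
$c_{s'}L_{s'}(\cdot,w)$. Thus $(A,G,0)$ is admissible for $\alpha'=s'-2$, and
$G$ has the required zeros. If $s'\le3$, then $H\ge0$ and $G(-\infty)\ne0$,
contrary to \eqref{eq:energy}. Hence $\alpha'>1$.
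\end{proof}

\begin{lemma}\label{lem:second}
Let $A\subset S$ be finite, symmetric about $\R$, and at distance at least $1$
from $\R$. If neither $A$ nor $A\cup\{0\}$ is exceptional, then there is an
admissible triple $(A,G,\gamma)$ such that $G$ is real on $\R$ and
$\gamma G(0)\le0$.
\end{lemma}

\begin{proof}
The functions $K_A(x,x')$ and $K_{A\cup\{0\}}(x,x')/(xx')$ are continuous on
$\R^2$. They are real by symmetry, zero-free by hypothesis, and positive on
the diagonal. So both are positive. Since
\[
K_{A\cup\{0\}}(x,x')=K_A(x,x')-\frac{K_A(x,0)K_A(0,x')}{K_A(0,0)},
\]
we obtain $0<G_{x'}(x)G_0(0)<G_0(x)G_{x'}(0)$ for $x'<0<x$. Put
$\gamma=G_{-\infty}(+\infty)$. Letting $x'\to-\infty$ and then $x\to+\infty$
gives
\[
\gamma\ge0,\qquad \gamma G_0(0)\le G_0(+\infty)G_{-\infty}(0).
\]
If $\gamma=0$, take $G=G_{-\infty}$. Otherwise take
$G=\gamma G_0-G_0(+\infty)G_{-\infty}$. This function is not identically zero,
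because $1$, $\beta_0$ and the $\beta_a$ are linearly independent.
\end{proof}

\section{Admissible triples near the critical value}\label{sec:limit}

From now on,
\[
\eps=\alpha-1>0,\qquad\delta=\sqrt\eps .
\]
With an admissible triple we associate three measures on $S$:
\[
d\nu=|G|^2d\omega,\qquad
d\cM=|G'|^2\cos^st\,dx\,dt,\qquad
d\cD=|G'|^2\cos^{s+1}t\,dx\,dt .
\]
For $Z\subset\R$, let $S_Z=\{x+it\in S:x\in Z\}$. A \emph{normalized sequence}
is a sequence of admissible triples $(A_k,G_k,\gamma_k)$, with parameters
$\eps_k\to0$, such that
\begin{equation}\label{eq:normal}
|A|=O(\delta^{-3}),\qquad
\sup_{x\in\R}\nu(S_{[x,x+1]})+\delta\cM(S)+\frac{\gamma^2}{\delta^2}=1 .
\end{equation}
The second condition can always be arranged by multiplying $G$ and $\gamma$ by
a positive number. We usually omit the index $k$. The symbol $o(1)$ refers to
$k\to\infty$, and constants $C$ do not depend on $k$.

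Fix a normalized sequence. By the sub-mean value inequality, $G$ and $G'$ are
uniformly bounded on $|t|\le1$. By \eqref{eq:H} and \eqref{eq:energy},
\begin{equation}\label{eq:D}
\cD(S)\le\Bigl(\frac\pi3+O(\eps)\Bigr)\eps\cM(S)+C|\gamma|\le C\delta .
\end{equation}
By Plancherel's theorem, $\int|G'(x+it)|^2dx$ is convex in $t$. Since
$\int_{-\pi/2}^{\pi/2}\cos^4t\,dt=3\pi/8$, the \emph{profile}
$g(X)=G(X/\delta)$, $X\in\R$, satisfies
\begin{equation}\label{eq:middle}
\delta^{-1}\cD\bigl(\{|t|\le\tfrac\pi2-r\}\bigr)
\ge\Bigl(\frac{3\pi}8-2r-o(1)\Bigr)\int_\R|g'|^2\,dX
\qquad(0<r<\tfrac12).
\end{equation}
In particular $\int|g'|^2\le C$, and so
\begin{equation}\label{eq:holder}
|G(x)-G(x')|\le C(\delta|x-x'|)^{1/2}\qquad(x,x'\in\R).
\end{equation}

\subsection{Local limits}

Let $\nu_*$ be the measure on $\overline S$ that equals $\cos t\,dx\,dt$ on
$S$ and $\frac18dx$ on each boundary line. In the notation of \cite{LXY}, it
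corresponds to the limiting space with $\alpha=1$ and $\tau=1/8$.

\begin{proposition}\label{prop:local}
Let $x_k\in\R$ and $G(x_k)\to\lambda$. Then $G(x_k+\cdot)\to\lambda$ locally
uniformly in $S$, and the translates $\nu(x_k+\cdot)$ converge vaguely on
$\overline S$ to $|\lambda|^2\nu_*$. Moreover, uniformly in $x\in\R$,
\begin{gather}
m(x):=|\gamma|+\int_Se^{-|x-\re u|}\,d\nu(u)\le C|G(x)|^2+o(1),\label{eq:m}\\
\cM(S_{[x,x+1]})=\tfrac38|G(x)|^2+o(1).\label{eq:M}
\end{gather}
\end{proposition}

\begin{proof}
The first assertion holds because $\cD(S)\to0$. By \eqref{eq:normal}, every
vague limit point of the translates has the form
$|\lambda|^2\cos t\,dx\,dt+\sigma_++\sigma_-$, where $\sigma_\pm$ are
translation-bounded positive measures on the lines $t=\pm\pi/2$. Rapidly
decreasing continuous test functions are allowed in this convergence.

Apply \eqref{eq:orth} to $V=\varphi(\cdot-x_k)G$ with $\varphi\in\cP$. In the
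limit the interior contributes nothing, by \eqref{eq:repro}, and we get
\[
\int\varphi(x+i\pi/2)\,d\sigma_+=\int\varphi(x-i\pi/2)\,d\sigma_- .
\]
Complex conjugation gives the same identity with $i$ replaced by $-i$. Hence,
as distributions,
\[
e^{\pi\xi/2}\widehat\sigma_+=e^{-\pi\xi/2}\widehat\sigma_-,\qquad
e^{-\pi\xi/2}\widehat\sigma_+=e^{\pi\xi/2}\widehat\sigma_- .
\]
It follows that $\sinh(\pi\xi)\widehat\sigma_+=0$, so
$\sigma_+=\sigma_-=\tau\,dx$ for some $\tau\ge0$.

Next apply \eqref{eq:flux} to the translates of a fixed step. The right side
tends to $0$, by \eqref{eq:H}, \eqref{eq:normal} and \eqref{eq:D}. By
\eqref{eq:Jmean}, the left side tends to $-\frac\pi8|\lambda|^2+\pi\tau$.
Therefore $\tau=|\lambda|^2/8$.

For $\chi\in C_c^\infty(\R)$, Green's formula gives
\[
4\int\chi(x-x_k)\,d\cM=\int_S|G|^2\Delta\bigl(\chi(x-x_k)\cos^st\bigr)\,dx\,dt .
\]
On the boundary lines, $\Delta(\chi\cos^st)/\cos^\alpha t$ equals
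$s(s-1)\chi$. In the limit the interior contributes
$|\lambda|^2\int\Delta(\chi\cos^3t)=0$. So the right side tends to
$12\tau\int\chi$, and $\cM(S_{[x_k,x_k+1]})\to\frac38|\lambda|^2$. As $G$ is
uniformly bounded on $\R$ and the points $x_k$ are arbitrary, passing to
subsequences gives \eqref{eq:m} and \eqref{eq:M} uniformly.
\end{proof}

\subsection{Location of the mass}

Put $\cC(\zeta)=e^{-\zeta^2}/\zeta$ and
\begin{equation}\label{eq:Psi}
\Psi(z)=\int_S\cC(u-z)\,e^{ist}\,d\nu(u),\qquad u=x+it .
\end{equation}

\begin{lemma}\label{lem:Psi}
For $z\in S$ we have
$|\Psi(z)|+|G(z)|^2\cos^{s-1}(\im z)\le Cm(\re z)\le C$.
\end{lemma}

\begin{proof}
By symmetry assume $\im z\ge0$. Write $m=m(\re z)$, $y=\pi/2-\im z$ and
$z^*=z+2iy$. Since $z^*\notin\overline S$, we may take $V=\cC(\cdot-z^*)G$ in
\eqref{eq:orth}. This gives $|\Psi(z^*)|\le C|\gamma|$.

Let $\Pi=\{u\in S:|\re(u-z)|\le1\}$. The part of $S$ outside $\Pi$ contributes
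$O(m)$ to both $\Psi(z)$ and $\Psi(z^*)$. On $\Pi$,
\[
\cC(u-z^*)e^{ist}=\frac{e^{is\pi/2}}{u-z^*}+O(1),\qquad
\im\frac1{u-z^*}\ge\frac y{|u-z^*|^2}.
\]
Therefore
\begin{equation}\label{eq:carleson}
\int_\Pi\frac{y\,d\nu(u)}{|u-z^*|^2}\le Cm .
\end{equation}
In particular $\nu(\{|u-z|<y/2\})\le Cmy$. By the sub-mean value inequality,
$|G(u)|^2y^{s-1}\le Cm$ for $|u-z|<y/4$. Finally, on $\Pi$,
\[
|\cC(u-z)-\cC(u-z^*)|\le\frac{2y}{|u-z|\,|u-z^*|}+C .
\]
On the disk $|u-z|<y/4$ the density of $\nu$ is at most $Cm/y$, so this disk
contributes $O(m)$ to $\Psi(z)-\Psi(z^*)$. Outside it, $|u-z^*|\le9|u-z|$, and
\eqref{eq:carleson} applies.
\end{proof}

\begin{proposition}\label{prop:mass}
For any measurable sets $Z=Z_k\subset\R$,
\[
\bigl(\delta\cM(S_Z)\bigr)^2\le
C\delta^3\sum_{a\in A}e^{-\dist(\re a,Z)/10}\,|G(\re a)|^2+o(1).
\]
\end{proposition}

\begin{proof}
Let $\varphi(u)=\int\sech((u-x')/10)\,dx'$, where $x'$ ranges over the
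$1$-neighborhood of $Z$. On $S$,
\[
|\arg\varphi|\le\pi/20,\qquad
C^{-1}\mathbf 1_Z(x)\le|\varphi(u)|\le Ce^{-\dist(x,Z)/10}.
\]
The function
\[
V=\varphi G'-G\sum_{a\in A}\varphi(a)\,\cC(\cdot-a)
\]
belongs to $\cT$ and vanishes on $A$. By \eqref{eq:orth},
$[\varphi G',G]=\sum_a\varphi(a)\Psi(a)+\gamma V(0)$. If $\gamma\ne0$, then
$|a|\ge1$ on $A$, so $|V(0)|\le C+C\sum_a|\varphi(a)|$. Lemma~\ref{lem:Psi}
now gives
\[
|[\varphi G',G]|\le C\sum_{a\in A}|\varphi(a)|\,m(\re a)+C|\gamma| .
\]

On the other hand,
$\bar\partial(e^{it}\cos t)^{s-1}=-\frac{s-1}2e^{ist}\cos^\alpha t$.
Integration by parts yields
\[
[\varphi G',G]=\frac2{s-1}\int_S\varphi\,|G'|^2e^{i(s-1)t}\cos^{s-1}t\,dx\,dt .
\]
Within distance $1/4$ of $\partial S$ we have
$-\re(\varphi e^{i(s-1)t})\ge|\varphi|/2$, for small $\eps$. The rest of $S$
contributes $O(\cD(S))$. Hence
\[
\int_{S_Z}|G'|^2\cos^{s-1}t\,dx\,dt\le C\delta+C\sum_{a\in A}|\varphi(a)|\,m(\re a).
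\]
By the Cauchy--Schwarz inequality, $\cM(S_Z)^2$ is at most $\cD(S)\le C\delta$
times the left side. Now use \eqref{eq:m} and $|A|=O(\delta^{-3})$.
\end{proof}

\begin{corollary}\label{cor:mass}
\begin{enumerate}[(i)]
\item If $Z=\{x:|G(x)|\le\eta\}$, then $\delta\cM(S_Z)\le C\eta+o(1)$, with
$C$ independent of $\eta>0$.
\item If each $Z=Z_k$ is a half-line or $\R$, and $\delta\cM(S_Z)\to0$, then
$\sup_Z|G|\to0$.
\item If $\sup_\R|G|\to0$, then $|\gamma|/\delta\to1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows from Proposition~\ref{prop:mass} and \eqref{eq:holder}. If
$|G|\ge\eta$ at a point of the set $Z$ in (ii), then by \eqref{eq:holder}
$|G|\ge\eta/2$ on a subinterval of $Z$ of length comparable to
$\eta^2/\delta$. Then \eqref{eq:M} keeps $\delta\cM(S_Z)$ away from $0$. In
(iii), the first two terms of the sum in \eqref{eq:normal} tend to $0$, by
\eqref{eq:m} and (i).
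\end{proof}

\section{Counting zeros and the lower bound}\label{sec:lower}

In this section the normalized sequence has $\gamma=0$, and $G$ has simple
zeros on $A$ and no other zeros in $S$.

\subsection{A local count}

For $0<r<1/2$, let $\Omega_r^\pm(x)$ be the half-disk
$\{u\in S:|u-(x\pm i\pi/2)|<r\}$.

\begin{proposition}\label{prop:count}
There is a function $\theta(r)$, tending to $0$ as $r\downarrow0$, with the
following property. For fixed $r$ and $\Omega=\Omega_r^\pm(x)$,
\[
\bigl(|A\cap\Omega|\,\cD(\Omega)\bigr)^{1/2}\ge
2r\,(1-\theta(r))\sqrt{\frac3{16\pi}}\;|G(x)|-o(1),
\]
uniformly in $x\in\R$.
\end{proposition}

\begin{proof}
By symmetry and passing to subsequences, it is enough to treat
$\Omega_r^-(x_k)$, where $G(x_k)\to\lambda\ne0$. Dividing $G$ by $\lambda$, we
may assume $\lambda=1$. We use the coordinate $z=x+iy=u-x_k+i\pi/2$. Thus
$S=\{0<y<\pi\}$ and $\Omega=\{|z|<r,\ y>0\}$. Put $I=(-r,r)$ and $z_0=ir/2$.
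We write $\nu_k$ for $\nu$ in this coordinate, so that $\nu_k\to\nu_*$.

Let $\psi:\Omega\to\D$ be conformal with $\psi(z_0)=0$. The reciprocal of the
hyperbolic density of $\Omega$ is
\[
\varrho(z)=\frac{1-|\psi(z)|^2}{2|\psi'(z)|}=y\,\frac{r^2-|z|^2}{|r^2-z^2|}.
\]
The function $\varrho/y$ is bounded, equals $1$ on $I$, and vanishes on the
open semicircle. Hence, weakly on $\overline\Omega$,
\[
\mu_k:=|G|^2\varrho^\alpha\,dx\,dy\longrightarrow
\mu:=\varrho\,dx\,dy+\tfrac18\,dx|_I .
\]

For large $k$ we have $z_0\notin A$. Let $f$ be a multiple of the extremal
function of Lemma~\ref{lem:trace} for the set $\psi(A\cap\Omega)$, and put
\[
F=(\psi')^{s/2}f\circ\psi,\qquad h_k=F/G .
\]
We normalize so that
$\int_\Omega|F|^2\varrho^\alpha=\int_\D|f|^2\varrho_0^\alpha=1$ and
$h_k(z_0)>0$. Then $|F|\le C\varrho^{-s/2}$, and $h_k$ is holomorphic in
$\Omega$. The reproducing property of $F$, applied to $pG$, gives
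\begin{equation}\label{eq:hk}
\int|h_k|^2d\mu_k=1,\qquad
\int p\,\overline{h_k}\,d\mu_k=\frac{p(z_0)}{h_k(z_0)}
\quad\text{for all polynomials }p .
\end{equation}
Along a subsequence, $h_k$ converges locally uniformly in $\Omega$, and
$h_k\mu_k\to h\mu$ weakly for some $h\in L^2(\mu)$. The function $h$ has two
parts: the holomorphic limit $h|_\Omega$, and a function $h|_I\in L^2(I)$.
Taking $p=1$ in \eqref{eq:hk} shows that $h(z_0)>0$, and
\begin{equation}\label{eq:h}
\int p\,\overline h\,d\mu=\frac{p(z_0)}{h(z_0)} .
\end{equation}

\medskip
\noindent\emph{Step 1: Near each compact subinterval of $I$, the function
$h|_\Omega$ is of class $H^2$, with boundary values $h|_I$.}

We first find vertical segments on which $G$ is not too small. Let
$\eta=2^{-j}$, $j\ge0$. By Lemma~\ref{lem:Psi}, for a suitable $C\ge1$ the
superharmonic function $U=\log(C\eta^{-2}/|G|)$ is positive in
$\eta/8<y<\pi-\eta/8$. Also $U(i\pi/2)\le C(j+1)$. Comparing $U$ with its
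Poisson integral in the strip $\eta<y<\pi-\eta$ gives
\[
\int_{-1}^1U(x+i\eta)\,dx\le C(j+1).
\]
Let $J$ be an interval of length $\eta$. The box $Q=J\times[\eta/2,\eta]$ is a
compact subset of the disk of radius $7\eta/8$ centered at the midpoint of its
top side. Every positive superharmonic function $U$ in this disk satisfies
\[
\int_J\ \sup_{\eta/2\le y\le\eta}U(x+iy)\,dx\le C\eta\inf_QU .
\]
Indeed, for harmonic functions this is Harnack's inequality. For the Green
function it holds uniformly in the pole, by Harnack's inequality and the local
integrability of $\log|x|$. The Riesz decomposition gives the general case.
Summing over $J$ and then over $j$, we obtain
\[
\int_{-1}^1\ \sup_{0<y\le1}y^{1/4}\log^+\frac1{|G(x+iy)|}\,dx\le C .
\]

Given a compact interval $I_0\subset I$, we can therefore choose points
$x_k^\pm$, in fixed compact subintervals of $I$ on the two sides of $I_0$,
such that
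\[
|G(x_k^\pm+iy)|\ge\exp(-Cy^{-1/4})\qquad(0<y\le1).
\]
We may assume $x_k^\pm\to x^\pm$. Let $R_k=(x_k^-,x_k^+)\times(0,y_1)$, where
$y_1$ is so small that these rectangles lie in a compact subset of
$\Omega\cup I$. Let $\Gamma_k=\partial R_k\cap\{y>0\}$, positively oriented.
Define
\[
\Xi_k(z)=\exp\Bigl(-\Bigl(\frac i{z-x_k^-}\Bigr)^{1/2}
-\Bigl(\frac i{z-x_k^+}\Bigr)^{1/2}\Bigr).
\]
Denote the limits of these objects by $R$, $\Gamma$ and $\Xi$. The functions
$\Xi_k$ are continuous on the closed upper half-plane and converge uniformly
there. On the vertical sides of $R_k$ we have
$|\Xi_k|\le\exp(-(2y)^{-1/2})$. So, for a fixed polynomial $p$, the functions
$\phi_k=p\,\Xi_kh_k$ are uniformly bounded on $\Gamma_k$. Put
\[
\Phi_k(z)=\phi_k(z)\mathbf 1_{\overline{R_k}}(z)
-\frac1{2\pi i}\int_{\Gamma_k}\phi_k(\zeta)\,\cC(\zeta-z)\,d\zeta .
\]
The jumps across $\Gamma_k$ cancel, so $\Phi_k$ extends holomorphically to
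$S$. Moreover, $\Phi_kG$ belongs to $\cT$ and vanishes on $A$. By
\eqref{eq:orth}, $\int\Phi_ke^{ist}d\nu_k=0$, where $t=y-\pi/2$. That is,
\[
\int_{R_k}\phi_ke^{ist}\,d\nu_k=-\frac1{2\pi i}\int_{\Gamma_k}\phi_k\Psi\,d\zeta .
\]

We pass to the limit on both sides. On the left, $h_k\nu_k\to h\nu_*$ vaguely
on $\Omega\cup I$. Thin neighborhoods of $\Gamma$ contribute little, by
\eqref{eq:hk} and the Cauchy--Schwarz inequality. On the right, $\Psi$ is
uniformly bounded by Lemma~\ref{lem:Psi}. It converges locally uniformly in
$S$ to the function defined by \eqref{eq:Psi} with $\nu_*$ in place of $\nu$.
Thus
\[
\int_{\overline S}\Phi\,e^{3it}\,d\nu_*=0,
\]
where $\Phi$ is defined like $\Phi_k$ from $\phi=p\,\Xi h$, using $h|_I$ on the
base of $R$.

The interior of $S$ contributes nothing to this integral, by \eqref{eq:repro}
with $\alpha=1$. Hence $\oint_{\partial S}\Phi\,dz=0$. Since
$\oint_{\partial S}\cC(\zeta-z)\,dz=-2\pi i$ for $\zeta\in S$, this says that
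\[
\int_{\partial R}p\,\Xi h\,dz=0\qquad\text{for every polynomial }p .
\]
An integrable function on a rectifiable Jordan curve that annihilates all
polynomials in this sense is the nontangential boundary function of its Cauchy
integral \cite[Theorem~10.4]{Duren}. Our Cauchy integral has the same boundary
values as $\Xi h|_\Omega$ on the top side of $R$. By Privalov's uniqueness
theorem, the two agree in $R$. The integral over $\Gamma$ is holomorphic near
$I_0$, and the integral over the base is in $H^2$ of the upper half-plane.
This completes Step 1.

\medskip
\noindent\emph{Step 2: The measure $|h|^2\mu$ represents the point $z_0$.}

For $0<\sigma<1$, the Schwarz lemma gives
$\varrho(\sigma z)\ge\sigma\varrho(z)$. So the norm of $h(\sigma z)$ in
$L^2(\varrho\,dx\,dy)$ is at most $\sigma^{-3/2}$ times that of $h$. Together
with pointwise convergence in $\Omega$ and the continuity of dilations in
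$L^2(\R)$, this gives $h(\sigma z)\to h$ in $L^2(\mu)$ as $\sigma\uparrow1$. By
Step 1, $h(\sigma z+i\eta)\to h(\sigma z)$ in $L^2(\mu)$ as $\eta\downarrow0$.
These last functions are holomorphic near $\overline\Omega$. By Runge's
theorem, $h$ lies in the closure of the polynomials in $L^2(\mu)$.

It follows from \eqref{eq:h} that $h$ is the normalized reproducing kernel of
this closure at $z_0$. In particular, $h$ depends only on $r$, and
$\int p|h|^2d\mu=p(z_0)$ for every polynomial $p$. The balayage of $|h|^2\mu$
onto $\partial\Omega$ is therefore the harmonic measure at $z_0$. Hence
\begin{equation}\label{eq:hbound}
\frac18|h|^2\le\frac{|\psi'|}{2\pi}\qquad\text{a.e.\ on }I .
\end{equation}

\medskip
\noindent\emph{Step 3: Equality holds asymptotically in \eqref{eq:hbound} as
$r\downarrow0$.}

Let $\Omega_1,I_1,\psi_1,\varrho_1$ be the objects corresponding to $r=1$, and
put $\tilde h(z)=r^{1/2}h(rz)$. The probability measure
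\begin{equation}\label{eq:rescaled}
|r\tilde h|^2\varrho_1\,dx\,dy+\tfrac18|\tilde h|^2dx|_{I_1}
\end{equation}
represents $i/2$. Thus $|r\tilde h|\le C\varrho_1^{-3/2}$ in $\Omega_1$, with
$C$ independent of $r$. By \eqref{eq:hbound}, $r\tilde h=O(r)$ on compact
subsets of $I_1$. By Step 1 and \eqref{eq:hbound}, $\tilde h$ is locally
bounded on $\Omega_1\cup I_1$.

Consider a rectangle with base $[a,b]\subset I_1$ and closure in
$\Omega_1\cup I_1$. The function $(z-a)^2(z-b)^2r\tilde h$ is $O(r)$ on the
base and $O(1)$ on the other sides. The two-constants theorem and a normal
family argument show that $r\tilde h\to0$ locally uniformly on
$\Omega_1\cup I_1$.

Every weak limit point of \eqref{eq:rescaled} is therefore carried by
$\partial\Omega_1$, so it is the harmonic measure at $i/2$. On $I_1$ it arises
from the second term alone. In view of \eqref{eq:hbound},
$\frac18|\tilde h|^2\to|\psi_1'|/(2\pi)$ in $L^1_{\rm loc}(I_1)$.
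Consequently,
\begin{equation}\label{eq:theta}
\int_I|h|\,|\psi'|^{-1/2}\,dx=2r\,(1-\theta(r))\,\frac2{\sqrt\pi},
\qquad\text{where }\theta(r)\to0\text{ as }r\downarrow0 .
\end{equation}

\medskip
\noindent\emph{Step 4: Application of the trace inequality.}

Fix $r$ again, and write $n=|A\cap\Omega|$. Take $\chi\in C_c^\infty(I)$ with
$|\chi|^2|\psi'|<1$. Since $y^2/(\varrho\sin y)=1$ on $I$, we can extend
$\chi$ to a function in $C_c^\infty(\Omega\cup I)$ such that
\[
|\chi|^2y^{2s+2}\le|\psi'|^{-1}(\varrho\sin y)^{s+1}\qquad(3\le s\le4).
\]
On $\supp\chi$ we have
$F''=(\psi')^{2+s/2}f''\circ\psi+O(|f'\circ\psi|+|f\circ\psi|)$. Also
$\int_\D(|f'|^2+|f|^2)\varrho_0^{s+1}\le C$. A change of variables and
\eqref{eq:bernstein} give
\[
\Bigl(\int_{\supp\chi}|F''|^2\varrho^{s+1}|\psi'|^{-1}dx\,dy\Bigr)^{1/2}
\le\sqrt{(3+o(1))n}+C .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
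\Bigl|\int_\Omega\chi y^{s+1}F''\overline{G'}\,dx\,dy\Bigr|
\le\bigl(\sqrt{(3+o(1))n}+C\bigr)\,\cD(\Omega)^{1/2}.
\end{equation}

Both $F$ and $G$ are smooth up to $I$. After three integrations by parts, the
integral on the left becomes
\[
-\int h_k\,\varrho^{-\alpha}\,\partial^2\bar\partial(\chi y^{s+1})\,d\mu_k .
\]
The factor multiplying $h_k$ converges uniformly to
$\varrho^{-1}\partial^2\bar\partial(\chi y^4)$, which equals $-3i\chi$ on $I$.
Since $h$ is holomorphic and locally bounded up to $I$, we have
$\int_\Omega h\,\partial^2\bar\partial(\chi y^4)\,dx\,dy=0$. So the integral
tends to $\frac{3i}8\int_I\chi h\,dx$. As $\cD(\Omega)\to0$, \eqref{eq:CS}
yields
\[
\liminf_{k\to\infty}\bigl(n\,\cD(\Omega)\bigr)^{1/2}
\ge\frac{\sqrt3}8\Bigl|\int_I\chi h\,dx\Bigr| .
\]
Take the supremum over $\chi$ and use \eqref{eq:theta}.
\end{proof}

\subsection{The Nash inequality}

We use the sharp Nash inequality on the line, from Carlen and Loss \cite{CL}:
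\begin{equation}\label{eq:nash}
\|\phi\|_2^6\le\frac{27}{16\pi^2}\,\|\phi'\|_2^2\,\|\phi\|_1^4,
\qquad\phi\in H^1(\R)\cap L^1(\R).
\end{equation}
Here $H^1$ is the Sobolev space. Equality holds for
$(1+\cos X)\mathbf 1_{[-\pi,\pi]}$. By the inequality of arithmetic and
geometric means, \eqref{eq:nash} implies, for $n>0$,
\begin{equation}\label{eq:nash2}
3\|\phi'\|_2^2+\frac6{\pi^2n}\|\phi\|_1^2
\ge\Bigl(\frac{432}{\pi^2n^2}\Bigr)^{1/3}\|\phi\|_2^2 .
\end{equation}

\begin{theorem}\label{thm:lower}
$\displaystyle\liminf_{\alpha\downarrow1}\,(\alpha-1)^{3/2}N(\alpha)\ge12\sqrt3/\pi$.
\end{theorem}

\begin{proof}
Let $n$ be a number larger than the lower limit. Lemmas~\ref{lem:exceptional}
and~\ref{lem:first} give a normalized sequence of the kind considered in this
section, with $|A|\le n\delta^{-3}$. (Passing from $\alpha$ to
$\alpha'\le\alpha$ preserves this bound.) We may assume $\delta\cM(S)\to M_0$.
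Since $\gamma=0$, Corollary~\ref{cor:mass}(ii) and (iii) show that $M_0>0$.

Fix small $\eta,r>0$, and put $\phi=(|g|-\eta^2)_+$. By \eqref{eq:M}, the set
$Y=\{x:|G(x)|>\eta^2\}$ has measure $O(1/\delta)$. In particular
$\phi\in H^1\cap L^1$, with bounded norms.

Integrate \eqref{eq:M} over $\{x:|G(x)|>\eta\}$. By \eqref{eq:holder}, for
large $k$ this set contains $[x'-1,x']$ whenever $|G(x')|>2\eta$.
Corollary~\ref{cor:mass}(i) then gives
$\frac38\int_{\{|g|>\eta\}}|g|^2\,dX\ge M_0-C\eta-o(1)$. Hence
\begin{equation}\label{eq:L2}
\|\phi\|_2^2\ge\tfrac83(1-\eta)^2(M_0-C\eta)-o(1).
\end{equation}

Next integrate the inequality of Proposition~\ref{prop:count} over $x\in Y$,
add the two choices of sign, and apply the Cauchy--Schwarz inequality. A point
of $S$ lies in $\Omega_r^\pm(x)$ only for $x$ in an interval of length at most
$2r$. We obtain
\[
\Bigl(|A|\,\cD\bigl(\{|t|>\tfrac\pi2-r\}\bigr)\Bigr)^{1/2}
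\ge2(1-\theta(r))\sqrt{\frac3{16\pi}}\;\frac{\|\phi\|_1-o(1)}\delta ,
\]
and so
\[
\delta^{-1}\cD\bigl(\{|t|>\tfrac\pi2-r\}\bigr)
\ge(1-\theta(r))^2\frac3{4\pi n}\|\phi\|_1^2-o(1).
\]
Add \eqref{eq:middle}, using $|\phi'|\le|g'|$, and apply \eqref{eq:D} with
$\gamma=0$. The result is
\[
\Bigl(\frac{3\pi}8-2r\Bigr)\|\phi'\|_2^2
+(1-\theta(r))^2\frac3{4\pi n}\|\phi\|_1^2\le\frac\pi3M_0+o(1).
\]
Now use \eqref{eq:nash2} and \eqref{eq:L2}. Let $k\to\infty$, and then
$r,\eta\downarrow0$. We get
\[
\frac\pi8\Bigl(\frac{432}{\pi^2n^2}\Bigr)^{1/3}\cdot\frac83M_0\le\frac\pi3M_0 .
\]
Since $M_0>0$, it follows that $n\ge\sqrt{432}/\pi=12\sqrt3/\pi$.
\end{proof}

\section{The extremal configuration and proof of the main theorem}
\label{sec:upper}

\subsection{The zero set}

Fix $\eta>0$. Constants in this section may depend on $\eta$. Put
\[
\ell=\pi\sqrt3,\qquad W(X)=1+\cos\frac X{\sqrt3},\qquad
q(u)=\frac6{\pi\eps}\bigl(W(\delta u)+\eta\bigr),\qquad
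\Theta(u)=\int_0^uq .
\]
Define the entire functions
\[
E_\pm(u)=\frac1{\sqrt2}\,q(u\mp i\pi/2)\,e^{\mp i\Theta(u\mp i\pi/2)},
\qquad E=1+E_++E_- .
\]
Then $E_+(\bar u)=\overline{E_-(u)}$, so $E$ is real on $\R$. Our set is
\[
A=\{u\in S:E(u)=0,\ |\re u|\le\ell/\delta\}.
\]

For $|t|\le10$ and small $\eps$,
\[
q(x+it)=q(x)(1+O(\delta)),\qquad q(x)\asymp\eps^{-1},\qquad
q'=O(\delta^{-1}),\qquad q''=O(1).
\]
Hence $\im\Theta(x+it)=q(x)t+O(1)$, and
\begin{equation}\label{eq:Esize}
|E_\pm(x+it)|\asymp\eps^{-1}\exp\bigl(-q(x)(\pi/2\mp t)\bigr)\qquad(|t|\le5).
\end{equation}

\begin{lemma}\label{lem:zeros}
For small $\eps$, the zeros of $E$ in $S$ are simple, symmetric about $\R$,
and at distance at least $1$ from $\R$. Moreover,
\[
|A|\le\frac{12\sqrt3}\pi(1+\eta)\,\delta^{-3}+O(\delta^{-1}),\qquad
\sup_{x'\in\R}\int_{S_{[x',x'+1]}}\frac{dx\,dt}{|E|}\le C .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:Esize}, $E-1$ is exponentially small for $|t|\le1$. By symmetry
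it suffices to consider $-\pi/2\le t\le0$. There $E_+$ and $E_+'$ are
exponentially small, and $E=(1+E_+)(1+e^{iZ})$, where
\[
Z(u)=\Theta(u+i\pi/2)-i\log\frac{q(u+i\pi/2)}{\sqrt2}+i\log(1+E_+(u)).
\]
We have $Z'=q(x)(1+O(\delta))$. Thus $\re Z'>0$, and $Z$ is injective on this
convex set. The zeros of $E$ are the points where $Z\in\pi+2\pi\Z$, and they
are simple. Since $\re Z=\Theta(x)+O(\delta^{-1})$, the two halves of the
strip together contain at most
\[
\frac1\pi\int_{-\ell/\delta}^{\ell/\delta}q\,dx+O(\delta^{-1})
=\frac{12\ell}{\pi^2}(1+\eta)\,\delta^{-3}+O(\delta^{-1})
\]
points of $A$. Finally, $Z$ maps the lower half of $S_{[x',x'+1]}$ into a
square of side $O(1/\eps)$, with Jacobian comparable to $\eps^{-2}$. The
integrals of $|1+e^{iZ}|^{-1}$ over unit squares of the $Z$-plane are bounded.
This proves the last assertion.
\end{proof}

\subsection{The limiting equation}

On the real Sobolev space $H^1_0(-\ell,\ell)$, consider the form
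\[
\cE(f,\phi)=\int_{-\ell}^\ell
\Bigl(3f'\phi'+\Bigl(\frac1{W+\eta}-1\Bigr)f\phi\Bigr)dX,
\qquad\cE(f)=\cE(f,f).
\]

\begin{proposition}\label{prop:ode}
Let $(A,G,\gamma)$ be a normalized sequence, with $A$ as above and $G$ real on
$\R$. Along a subsequence, $\gamma/\delta\to\gamma_\infty$ and $g\to g_\infty$
uniformly on $\R$. The limit $g_\infty$ vanishes outside $(-\ell,\ell)$,
belongs to $H^1_0(-\ell,\ell)$, and satisfies
\begin{equation}\label{eq:ode}
\frac\pi8\,\cE(g_\infty,\phi)=-\gamma_\infty\phi(0),
\qquad\phi\in H_0^1(-\ell,\ell).
\end{equation}
\end{proposition}

\begin{proof}
For $\ell'>\ell$, apply Proposition~\ref{prop:mass} and
Corollary~\ref{cor:mass}(ii) to the half-lines $\pm x\ge\ell'/\delta$. This
gives $\sup_{|X|\ge\ell'}|g|\to0$. Since $g$ is bounded and
$\int|g'|^2\le C$, all assertions except \eqref{eq:ode} follow. It suffices to
prove \eqref{eq:ode} for real $\phi\in C_c^\infty(-\ell,\ell)$.

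\medskip
\noindent\emph{Step 1: The test function.}

Let $d(x)=\dist(x,\delta^{-1}\supp\phi)$. We write $O_*$ and $o_*$ for error
terms that carry the additional factor $e^{-d(x)}$. Note that
$\int e^{-d(x)}dx=O(1/\delta)$. The entire function
\[
v(u)=\pi^{-1/2}\int_\R\phi(\delta x')\,e^{-(u-x')^2}\,dx'
\]
satisfies, for $|t|\le10$ and each $j\ge0$,
\begin{equation}\label{eq:v}
v^{(j)}(x+it)=\delta^j\phi^{(j)}(\delta x)+O_*(\delta^{j+1}).
\end{equation}
Put $b=-8/q^2$ and
\[
V=vE\bigl(1+b(E_++E_-)\bigr)=v(1+2bE_+E_-)+V_++V_-,
\]
where $V_\pm=v\bigl((1+b)E_\pm+bE_\pm^2\bigr)$. The function $V$ is holomorphic
for $|t|\le5$, decays rapidly in $x$, and vanishes on $A$. Also
$V(0)\to\phi(0)$.

Since $\overline{G(x+it)}=G(x-it)$, moving the line of integration gives
\begin{equation}\label{eq:L}
\gamma V(0)=[V,G]=\int_\R G\,\cL V\,dx,\qquad
\cL V(u):=\int_{-\pi/2}^{\pi/2}V(u+2it)\,e^{ist}\cos^\alpha t\,dt .
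\end{equation}
The term $2vbE_+E_-$ is exponentially small by \eqref{eq:Esize}, and
$\cL V_+=\overline{\cL V_-}$ on $\R$. It remains to compute the contributions
of $v$ and $V_-$.

We have $\kappa_s=\pi/8+O(\eps)$ and
$\int_{-\pi/2}^{\pi/2}t^2\cos3t\cos t\,dt=-3\pi/16$. Taylor's formula
therefore gives
\begin{equation}\label{eq:Lv}
\cL v=-\frac\pi4v'+\frac{3\pi}8v''+O_*(\delta^3)\qquad\text{on }\R .
\end{equation}

\medskip
\noindent\emph{Step 2: The contribution of the edges.}

On $\overline S$, write
\[
\cL V_-=\frac{P_1}{E_+}+\frac{P_2}{E_+^2},\qquad
P_1=E_+\,\cL\bigl(v(1+b)E_-\bigr),\qquad
P_2=E_+^2\,\cL\bigl(vbE_-^2\bigr).
\]
In the integral defining $\cL$, substitute $t=y-\pi/2$, $0<y<\pi$, and put
$\zeta=u-i\pi/2$. Then
\[
\begin{aligned}
E_+(u)E_-(u+2it)
&=\tfrac12q(\zeta)q(\zeta+2iy)\exp\Bigl(i\int_\zeta^{\zeta+2iy}q\Bigr)\\
&=\tfrac12q(\zeta)^2\exp\bigl(-2q(\zeta)y+O(\delta y+y^2/\delta)\bigr).
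\end{aligned}
\]
Furthermore,
\[
e^{ist}\cos^\alpha t=ie^{-i\pi\eps/2}\,y^\alpha\bigl(1+isy+O(y^2)\bigr),\qquad
v(u+2it)=v(u-i\pi)+O_*(\delta y).
\]
Because $\re q(\zeta)\asymp1/\eps$, each additional power of $y$ contributes a
factor $O(\eps)$ to the integral. We use
\[
\int_0^\infty y^\alpha(1+isy)e^{-2qy}\,dy
=\frac{\Gamma(2+\eps)}{(2q)^{2+\eps}}\Bigl(1+\frac{is(s-1)}{2q}\Bigr),
\]
and we replace $q(\zeta)$ by $q(x)(1+O(\delta))$, where $x=\re u$. This gives,
uniformly on $\overline S$,
\begin{equation}\label{eq:P1}
P_1(u)=i\tau(x)\,v(u-i\pi)\Bigl(1-\frac{i\pi\eps}2+\frac{3i}{q(x)}\Bigr)
+O_*(\delta^3),
\end{equation}
where
\[
\tau(x)=\tfrac18\Gamma(2+\eps)(2q(x))^{-\eps}=\tfrac18+O(\eps\log(1/\eps)).
\]
The same computation, to leading order only, gives
\[
P_2=ivb\cdot\frac{q^4}4\cdot\frac1{16q^2}+o_*(1)=-\frac i8v+o_*(1).
\]
Hence $P_1+P_2=o_*(1)$. This is the reason for the choice of $b$.

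Move the integral $\int G\,\cL V_-\,dx$ to the line $t=\pi/2-\eps$. On this
line $|E_+|\asymp1/\eps$ and $E_-$ is exponentially small, so
\[
\cL V_--\frac{P_1}E=\frac{P_1+P_2}{E_+^2}+O_*(\eps^3)=o_*(\eps^2).
\]
Also $|G|\le C/\eps$ there, by Lemma~\ref{lem:Psi}. Thus, up to an error
$o(\delta)$, the integral equals that of $P_1G/E$ over the same line.

The function $P_1G/E$ is holomorphic in the part of $S$ where
$|x|<\ell/\delta$. By Lemma~\ref{lem:zeros}, there are two vertical segments
across $S$, one with $x\in[\ell/\delta-2,\ell/\delta-1]$ and one with $-x$ in
this interval, on which $\int|E|^{-1}dt\le C$. On and beyond these segments,
$d(x)\ge c/\delta$ for some $c>0$. Cauchy's theorem therefore moves the
integral back to $\R$, with an exponentially small error. On $\R$, $E-1$ is
exponentially small. We conclude that
\begin{equation}\label{eq:edge}
\int_\R G\,\cL V_-\,dx=\int_\R GP_1\,dx+o(\delta).
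\end{equation}

\medskip
\noindent\emph{Step 3: Summation.}

On $\R$ we have $v(x-i\pi)=v-i\pi v'-\frac{\pi^2}2v''+O_*(\delta^3)$. By
\eqref{eq:P1},
\[
2\re P_1=\frac\pi4v'+\Bigl(\frac{\pi\eps}8-\frac3{4q}\Bigr)v+o_*(\eps).
\]
The term in $v'$ cancels the one in \eqref{eq:Lv}. Moreover,
$3/(4q)=\pi\eps/(8(W(\delta x)+\eta))$. Combining \eqref{eq:v}, \eqref{eq:L},
\eqref{eq:Lv} and \eqref{eq:edge}, we obtain
\[
\gamma V(0)=\frac{\pi\delta}8\int_\R
g\,\Bigl(3\phi''+\Bigl(1-\frac1{W+\eta}\Bigr)\phi\Bigr)dX+o(\delta).
\]
Dividing by $\delta$ and passing to the limit gives \eqref{eq:ode}.
\end{proof}

\subsection{Completion of the proof}

\begin{theorem}\label{thm:upper}
For all sufficiently small $\eps>0$, one of the sets $A$ and $A\cup\{0\}$ is
exceptional.
\end{theorem}

\begin{proof}
We record two properties of $\cE$. First, $-3W''=W-1$ and $W(\pm\ell)=0$, so
\begin{equation}\label{eq:negative}
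\cE(W)=\int_{-\ell}^\ell\Bigl(\frac{W^2}{W+\eta}-W\Bigr)dX<0 .
\end{equation}
Second, if $f\in H^1_0(-\ell,\ell)$ and $f(0)=0$, then Wirtinger's inequality
on $(-\ell,0)$ and $(0,\ell)$ gives $3\int f'^2\ge\int f^2$. Thus $\cE(f)>0$
for such $f$, unless $f=0$.

Suppose that the theorem fails along a sequence $\eps\to0$.
Lemmas~\ref{lem:second} and~\ref{lem:zeros} give a normalized sequence
$(A,G,\gamma)$ with $G$ real on $\R$ and $\gamma G(0)\le0$. By
Proposition~\ref{prop:ode},
\[
\frac\pi8\,\cE(g_\infty)=-\gamma_\infty g_\infty(0)\ge0 .
\]
The function $f=\frac12g_\infty(0)W-g_\infty$ vanishes at $0$ and $\pm\ell$. So
$\cE(g_\infty,f)=0$ by \eqref{eq:ode}, and
\[
\tfrac14g_\infty(0)^2\,\cE(W)=\cE(g_\infty)+\cE(f).
\]
The left side is nonpositive by \eqref{eq:negative}, and both terms on the
right are nonnegative. Hence $g_\infty(0)=0$ and $f=0$, that is, $g_\infty=0$.
Then \eqref{eq:ode} gives $\gamma_\infty=0$, whereas
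Corollary~\ref{cor:mass}(iii) gives $|\gamma_\infty|=1$. This is a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:upper} and Lemmas~\ref{lem:exceptional}
and~\ref{lem:zeros},
\[
\limsup_{\alpha\downarrow1}\,(\alpha-1)^{3/2}N(\alpha)\le\frac{12\sqrt3}\pi(1+\eta)
\]
for every $\eta>0$. Together with Theorem~\ref{thm:lower}, this proves the
limit formula. Statement (i) follows from the definition of $N(\alpha)$, and
statement (ii) from Lemma~\ref{lem:exceptional}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:critical}]
Put $c=(432/\pi^2)^{1/3}=(12\sqrt3/\pi)^{2/3}$, and fix $0<\eta<1$. For large
$n$, Theorem~\ref{thm:main} gives $N(\alpha)\le n$ at
$\alpha=1+(1+\eta)cn^{-2/3}$, and $N(\alpha)>n$ for
$1<\alpha\le1+(1-\eta)cn^{-2/3}$. For $\alpha\le1$ we have $N(\alpha)=\infty$,
by Shimorin's theorem \cite{Sh03} or by Lemmas~\ref{lem:exceptional}
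and~\ref{lem:first}. The formula for $\alpha_n$ follows.
\end{proof}

\end{document}
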